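# Limit cycles of the max-plus Sel'kov equations for arbitrary time step and their persistence in the tropically discretized model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The max-plus equations obtained from the tropically discretized Sel'kov model are analyzed for all values of their three parameters, with no assumption on the time step. An explicit condition decides whether they oscillate. They have at most four limit cycles, and four do occur. The known period seven is the first step of an explicit devil's staircase, along which the mean period takes every value from 7 to 15. Persistence of the cycles near the ultradiscrete limit is then decided for almost all oscillatory parameters. Above an explicit time step, the discretized model has the same number of cycles, and they attract every non-stationary positive orbit. Below it, the max-plus cycle has period 15, but the discretized model has no orbit of this period.

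---

Ultradiscretization turns a difference equation with positive coefficients into a piecewise linear equation in max-plus algebra. It was introduced to derive the box-and-ball system from soliton equations [1], where explicit solutions can be followed through the limit. It has also been applied to dissipative systems [2,3], for which the two levels are usually compared numerically. Willox [4] has recently pointed out that there is still no general rigorous account of how limit cycles pass through the limit.

For the Sel'kov model [5], Ohmori and Yamazaki [6] derived max-plus equations by assuming that the time step is sufficiently large along the whole orbit. They found two cycles of period seven, and compared one of them numerically with the discretized model. They later determined the stability of the cycles by a Poincaré map [7], and studied how the period changes with the slopes in the simplified equations [8,9]. The closest work is [10], which treats a finite time step numerically. It locates the onset of period seven for one pair of parameters and finds logarithmically slow passage just below the onset. Return maps for related piecewise linear maps with a singular piece are studied in [11,12].

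In this letter, we remove the assumption on the time step and classify the orbits of the full max-plus equations (Theorems 1 and 2). We then prove when their cycles persist in the discretized model and when they do not (Theorem 3). The Poincaré section used below is taken from [6,7].

The tropically discretized Sel'kov model is

$$
x_{n+1}=\frac{x_n+\tau(a+x_n^2)y_n}{1+\tau},\qquad y_{n+1}=\frac{y_n+\tau b}{1+\tau(a+x_n^2)},\tag{1}
$$

where all quantities are positive. Write $x,y,a,b,\tau$ as $e^{X/\varepsilon},e^{Y/\varepsilon},e^{A/\varepsilon},e^{B/\varepsilon},e^{T/\varepsilon}$. With $Z^+=\max(Z,0)$ and $M_n=\max(A,2X_n)$, the limit $\varepsilon\to+0$ gives

$$
\begin{aligned}X_{n+1}&=\max(X_n,\,T+Y_n+M_n)-T^+,\\ Y_{n+1}&=\max(Y_n,\,T+B)-(T+M_n)^+.\end{aligned}\tag{2}
$$

For $T>0$, we set

$$
L=\max(A,-T),\quad C=B-\tfrac L2,\quad S=(T+A)^+,\quad D=\tfrac12(-T-A)^+,
$$

and rename $(X-L/2,\,Y+L/2)$ as $(X,Y)$. Equation (2) becomes the map $F$ given by

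$$
\begin{aligned}X_{n+1}&=\max\bigl(X_n-T,\;Y_n+2\max(X_n,-D)\bigr),\\ Y_{n+1}&=\max(Y_n-S,\,C)-2X_n^+.\end{aligned}\tag{3}
$$

We allow $T=S=\infty$, $D=0$. This corresponds to $\tau=\infty$ and is the case studied in [6,7].

We call the parameters *oscillatory* if

$$
T>0\quad\text{and}\quad\min(D,T)<C .
$$

For $C>0$, the map $F$ has the fixed point $z^*=(C,-C)$. A *cycle* is a periodic orbit of period greater than one. Let $n_k$ be the $k$-th time at which $X_{n-1}\le C<X_n$; in eq. (1) this reads $x_{n-1}\le b<x_n$. The *mean period* of an orbit is $\lim n_k/k$.

**Theorem 1.**

(a) *If the parameters are not oscillatory, every orbit of eq. (2) converges to a fixed point.*

(b) *Let the parameters be oscillatory. Orbits with $X_n\le0$ for all $n$ exist only if $D\ge C$, and they converge to fixed points. All remaining orbits except $z^*$ have the same mean period $P$.*

(c) *If $P=p/q$ in lowest terms, there are between one and four cycles, all of period $p$. Each orbit of mean period $P$ lands on one of them in finite time. If $P$ is irrational, there is no cycle.*

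The proof is divided into cases.

**(i) $T\le0$.** Here $X_n$ is nondecreasing in eq. (2). Suppose that $X_n\to\infty$. Then eventually $Y_n\le T+B$ and

$$X_{n+1}=\max(X_n,\,T+B+2X_n-2X_{n-1}).$$

If the first entry were used at a large value, $X_n$ would stay constant. Hence $U_n=X_n-T-B$ obeys $U_{n+1}=2U_n-2U_{n-1}$. This implies $U_{n+4}=-4U_n$, a contradiction.

Thus $X_n$ converges, and $(T+M_n)^+$ increases to a limit $c$. The sequence $Y_n$ is eventually constant if $c=0$, and tends to $T+B-c$ if $c>0$.

**(ii) Two observations for $T>0$.** The half-plane $\mathcal H=\{Y\le C\}$ is forward invariant. In it, $Y_n=C-2X_{n-1}^+$ and

$$
X_{n+1}=\max\bigl(X_n-T,\;C+2\max(X_n,-D)-2X_{n-1}^+\bigr).\tag{4}
$$

We call a step a *descent* if the first entry attains the maximum.

(ii-a) Suppose that $X_n\le0$ for all large $n$, in $\mathcal H$ or not. Then $Y_n$ is eventually a constant $\bar Y\ge C$. From then on $X_n$ is a bounded orbit of a nondecreasing map, so it converges. The limit satisfies $X=\bar Y+2\max(X,-D)\ge C+X-D$, which requires $D\ge C$.

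(ii-b) Let $T\ge C/2$, and consider an orbit in $\mathcal H$ while $X>0$. After a descent, eq. (4) reads $X_{n+1}=\max(X_n-T,\,C-2T)$. Therefore descents continue until $X\le0$. As long as there is no descent, $U_n=X_n-C$ satisfies $U_{n+4}=-4U_n$. Hence $X$ can stay positive only at $z^*$.

**(iii) $T>0$ and $C\le0$.** By (ii-a), it suffices to exclude that $X_n>0$ infinitely often. In $\mathcal H$, the inequality $X_n\le0$ now implies $X_{n+1}\le0$, so (ii-b) excludes orbits that enter $\mathcal H$.

For any other orbit, $Y_{n+1}=Y_n-S-2X_n^+>C$. Thus $Y_n$ is nonincreasing and $X_n^+\to0$. If some $Y_m$ is negative, eq. (3) gives $X_n<0$ for all large $n$. Otherwise $X_n>0$ implies $X_{n+1}\ge2X_n$, contrary to $X_n^+\to0$.

**(iv) $T>0$ and $C>0$.** We scale so that $C=1$. By eq. (3), $z^*$ has no preimage other than itself. Take another orbit with $X_n>0$ for some $n$. If $Y_n>1$, then $X_{n+1}\ge Y_n+2X_n$, which gives $Y_{n+2}<1<X_{n+2}$. So we may assume that the orbit is in $\mathcal H$ with $X>0$.

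(iv-a) Let $T\ge1/2$, and put

$$
\gamma=\max(1-D,\,2-2T),\qquad \zeta_k=1+\max(X_k,-D).
$$

The parameters are oscillatory exactly when $\gamma>0$. By (ii-b), there is a time $j$ with $X_j>0\ge X_{j+1}$. Since $X_{j+1}\ge X_j-T$, eq. (4) gives $\zeta_{j+2}\ge\gamma$.

If $X_{k-1},X_k\le0$ and $\zeta_k>0$, the second entry in eq. (4) is strictly larger, and $\zeta_{k+1}=2\zeta_k$. For $\gamma>0$, therefore, $X$ becomes positive again. Every passage from $X\le0$ to $X>0$ in $\mathcal H$ lands on the section

$$
\Sigma=\{(t,1):0<t\le1\}.
$$

(iv-b) Let $T<1/2$. By eq. (4), $\max(X_k,X_{k+1})\ge0$ implies $X_{k+2}\ge1-2T$. So eventually $X\ge c:=1-2T>0$. In the variables $(X-c,\,Y+c)$, the orbit then obeys eq. (3) with $C=2T$ and $D=0$. After rescaling, this is the case $C=1$, $T=1/2$. We use this reduction whenever $T<C/2$.

**(v) One turn.** Let $T\ge1/2$ and $(X_n,Y_n)=(t,1)\in\Sigma$. Then

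$$
X_{n+1}=1+2t,\quad X_{n+2}=3+2t,\quad X_{n+3}=5,\quad X_{n+4}=5-\min(4t,T).\tag{5}
$$

Let $u=X_j$ be the last positive value before $X$ becomes nonpositive.

(v-a) Let $T\le4$. The next step is a descent, because $X_{n+4}-T>1-2\min(4t,T)$. Hence

$$
\begin{aligned}u&=5-\min(4t,T)-(j-n-4)T\in(0,T],\\ X_{j+1}&=\max(u-T,\,1-2T),\\ X_{j+2}&=\max(X_{j+1}-T,\;1-2T,\;2\gamma-1-2u).\end{aligned}
$$

(v-b) Let $T>4$. Then

$$w:=X_{n+5}=\max(5-T-4t,\,1-8t)<1,$$

and eq. (4) gives $X_{n+6}\le-1$. If $w\le0$, then $j=n+4$ and $u\ge1$. If $w>0$, then $j=n+5$, $u=w$, and

$$X_{j+2}=\max\bigl(X_{j+1}-T,\;1+2\max(X_{j+1},-D)-2u\bigr).$$

When $\gamma\le0$, both cases give $X_{j+2}\le-1$, and eq. (4) keeps $X\le-1$ forever. An orbit other than $z^*$ with $X_n>0$ infinitely often would visit $\Sigma$ by (ii-b), so there is no such orbit. With (ii-a), this completes part (a).

When $\gamma>0$, we have $-T\le\gamma-1$, and both cases give

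$$
\zeta_{j+2}=\max(\gamma,\,2\gamma-2u).
$$

The next visit to $\Sigma$ has $n'=j+2+\kappa$ and $t'=2^\kappa\zeta_{j+2}-1$, where $\kappa\ge0$ is the least integer making $t'$ positive.

**(vi) The circle map.** Define the *phase* of a visit by $\theta=n-t$. Let $\ell$ be affine between consecutive powers of two, with $\ell(2^i)=i$. The next phase is $R(\theta)=j+2-\ell(\zeta_{j+2})$.

For $T\le4$, we have $R=\Psi\circ\Phi$, where

$$
\begin{aligned}\Phi(n-t)&=n+4+\frac5T-\min\Bigl(\frac{4t}T,1\Bigr)=j+\frac uT,\\ \Psi\Bigl(j+\frac uT\Bigr)&=j+2-\ell\bigl(\max(\gamma,2\gamma-2u)\bigr).\end{aligned}\tag{6}
$$

For $T>4$, we have

$$
R(n-t)=n+7-\ell\bigl(\max(\gamma,2\gamma-2w^+)\bigr).\tag{7}
$$

These functions are continuous at the integers because $\ell(2\gamma)=\ell(\gamma)+1$. Thus $R$ is continuous, nondecreasing and piecewise affine, with $R(\theta+1)=R(\theta)+1$. Modulo one, it is constant on each of the two *plateaus* $\{t\ge T/4\}$ and $\{u\ge\gamma/2\}$; the first is empty for $T>4$. Elsewhere its slope is at least 8.

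We use the following standard facts for continuous nondecreasing maps of degree one [13]. There is a number $P$ with $|R^k(\theta)-\theta-kP|\le1$ for all $\theta$ and $k$. It equals $p/q$ exactly when $G=R^q-p$ has a fixed point. Each turn crosses the level $X=1$ upward once, so $P$ is the mean period. This proves (b), and (c) for irrational $P$.

Let $P=p/q$. The slopes of $G$ are zero or at least 8. Its fixed points are therefore isolated, and each of its orbits reaches one in finite time. They correspond to cycles of $F$ of period $p$.

Each gap between consecutive fixed points has exactly one attracting end, where the one-sided slope is zero. This slope is the same at all points of a cycle. Consequently,

$$
\#\{\text{cycles}\}=\#\{(\text{cycle},\text{side})\text{ with zero one-sided slope}\}.\tag{8}
$$

A plateau contains at most one periodic point, so it contributes at most two to the right-hand side. This proves (c). ∎

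The bound four is attained. For $(A,B,T)=(-10,2,6)$ we have $C=5$ and $D=2$, and eq. (4) has the two cycles

$$
(3,11,21,25,19,13,7,1,-5,-1),\qquad(1,7,17,25,21,15,9,3,-3,-5).
$$

Each passes through the interior of a plateau, so eq. (8) gives four cycles in total.

Next we determine $P$ explicitly in a range containing the one considered in [6]. Staircases for circle maps with a flat piece are classical [14–16]. The new point is that the Sel'kov equations reduce exactly to such a family; we include the short derivation of its staircase. Put

$$
\Omega_-(P)=\frac{49}8\sum_{i\ge1}\frac{\lceil iP\rceil}{8^i},\qquad \Omega_+(P)=\frac{49}8\sum_{i\ge1}\frac{\lfloor iP\rfloor+1}{8^i}.
$$

**Theorem 2.** *Let the parameters be oscillatory, with $T\ge-A$ or $T\le C/2$. Set*

$$
\Omega=6+\frac{9}{2\min\bigl(4,\max(\tfrac12,T/C)\bigr)} .
$$

*Then $P$ is the unique real number with $\Omega_-(P)\le\Omega\le\Omega_+(P)$. For $P=p/q$, this interval, called a step, has length $49/(8(8^q-1))$. The steps cover almost every $\Omega$. There are exactly two cycles when $\Omega$ is inside a step, and exactly one when it is an endpoint.*

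Indeed, the hypothesis gives $\gamma=1$ when $C=1$. First let $1/2\le T\le4$, and use the variable

$$s=\Phi(\theta)-\frac1{2T}=j-\xi,\qquad \xi=\frac{1/2-u}{T}.$$

By eq. (6), one turn acts as $s\mapsto\Omega+h(s)$. Here, for each integer $m$,

$$
h(m-\xi)=m-8\xi\quad(0\le\xi\le\tfrac18),\qquad h=m\ \text{ on }[m,\,m+\tfrac78].
$$

Given a real number $P$, put $m_k=\lfloor kP\rfloor$ and

$$\xi_k=\sum_{i\ge1}8^{-i}(\Omega-m_{k+i}+m_{k+i-1}).$$

Then $m_{k+1}-\xi_{k+1}=\Omega+m_k-8\xi_k$. Summation by parts and the bounds $\lfloor iP\rfloor\le m_{k+i}-m_k\le\lceil iP\rceil$ give

$$
\Omega-\Omega_-(P)\le7\xi_k\le\tfrac78+\Omega-\Omega_+(P).\tag{9}
$$

If $\Omega_-(P)\le\Omega\le\Omega_+(P)$, then $0\le\xi_k\le1/8$. So $m_k-\xi_k$ is an orbit, and its mean period is $P$. The function $\Omega_-$ is strictly increasing and left continuous, with right limits $\Omega_+$. Hence these intervals partition the line.

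The length of a step is $\frac{49}8\sum_{q\mid i}8^{-i}$. With Euler's function $\varphi$, the steps for $P\in[0,1)$ have total length

$$
\frac{49}8\sum_{q\ge1}\frac{\varphi(q)}{8^q-1}=\frac{49}8\sum_{i\ge1}\frac i{8^i}=1.
$$

Since $\Omega_\pm(P+1)=\Omega_\pm(P)+1$, the steps have full measure.

The map $h$ has one plateau modulo one. Inside a step, the orbit just constructed avoids it. Equation (8) then gives exactly one more cycle, which passes through the interior of the plateau.

For $P=p/q$, the bounds in eq. (9) are attained at $kp\equiv-1$ and $k\equiv0\pmod q$, respectively. At an endpoint of a step, the orbit therefore contains an end of the plateau. By eq. (8), it is the only cycle.

The case $T<1/2$ follows from (iv-b). For $T>4$, eq. (7) has one plateau and two cycles of period seven, through $t=1$ and $t=\max\bigl((9-2T)/7,\,1/15\bigr)$. ∎

Thus, for $T\ge-A$, the mean period takes every value in $[7,15]$. It equals 15 for $T\le C/2$, and it equals 7 exactly when

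$$
T\ge\tfrac{12}5\,C=\tfrac{12}5\bigl(B-\tfrac A2\bigr).
$$

For $a=0.01$, $b=0.98$ and $\varepsilon=1$, this threshold is $\tau=9.8^{12/5}\approx239.3$. It identifies the value $239.2999\ldots$ estimated numerically in [10]. The two cycles of [6] are recovered for $T\ge8C$.

We now turn to the discretized model itself. Constants in $O(\cdot)$ depend only on $(A,B,T)$.

**Theorem 3.** *Fix oscillatory parameters, and let $\varepsilon>0$ be sufficiently small. Consider all positive orbits of eq. (1) other than its fixed point.*

(a) *Every limit point of $n_k/k$ equals $P+O(1/\ln(1/\varepsilon))$.*

(b) *For almost all parameters with $T>C/2$, eq. (1) has exactly as many cycles as eq. (2). They have the same period and lie within $O(\varepsilon)$ of the max-plus cycles in the variables $(X,Y)$. Half are sinks and half are saddles. Every orbit converges to one of them, and almost every orbit to a sink. The cycles and the unstable manifolds of the saddles form an invariant Jordan curve. If $T>-A$, including $T=\infty$, these conclusions hold whenever $\Omega$ is inside a step.*

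(c) *If $T<C/2$, every limit point of $n_k/k$ equals*

$$
15-\frac1{\log_8(1/\varepsilon)+O(1)} .
$$

*In particular, eq. (1) has no orbit of period 15, and the rate in (a) is sharp.*

In the variables of eq. (3), the model (1) is the map $F_\varepsilon$ given by

$$
\begin{aligned}X'&=\varepsilon\ln\frac{e^{(X-T)/\varepsilon}+e^{Y/\varepsilon}(e^{2X/\varepsilon}+e^{-2D/\varepsilon})}{1+e^{-T/\varepsilon}},\\ Y'&=\varepsilon\ln\frac{e^{(Y-S)/\varepsilon}+e^{C/\varepsilon}}{e^{-S/\varepsilon}+e^{-2D/\varepsilon}+e^{2X/\varepsilon}}.\end{aligned}\tag{10}
$$

Each component differs from that of $F$ by at most $2\varepsilon$ on the whole plane. The Jacobian determinant of $F_\varepsilon$ is positive. The map is also injective: on a level curve of $y_{n+1}$ in eq. (1), $y_n$ increases with $x_n$, and hence so does $x_{n+1}$. We again take $C=1$ and proceed in six steps.

**(Step 1) Every orbit comes within $O(\varepsilon)$ of $\Sigma$.** Suppose that $\bar x=\limsup x_n<b$. Equation (1) gives $\liminf y_n\ge b/(a+\bar x^2)$. Along a subsequence with $x_n\to\bar x$, we get

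$$\liminf x_{n+1}\ge\frac{\bar x+\tau b}{1+\tau}>\bar x,$$

which is impossible. Hence $X_n\ge1/2$ at some time. The two-step estimate in (iv), with errors $O(\varepsilon)$, gives a time at which $X\ge1/2$ and $Y\le1$. The bound $Y\le1$ persists while $X\ge1/2$.

For finite $T$, the orbit cannot stay in $X>3+T$. There $U=X-1$ satisfies

$$U_{k+1}=\max(U_k-T,\,2U_k-2U_{k-1})+O(\varepsilon).$$

If $U_k\le U_{k-1}$ once, then $U$ drops by at least $T/2$ at every later step. Otherwise $U_{k+4}=-4U_k+O(\varepsilon)$. Both alternatives are impossible. Since $X$ drops by at most $T+2\varepsilon$ per step, the orbit visits

$$
\mathcal K=\{\tfrac12\le X\le3+T,\ Y\le1\}.
$$

For $T=\infty$, it is already there.

Near $z^*$, we have $F_\varepsilon\to F$ in $C^1$, and $F^4$ has Jacobian matrix $-4I$. By injectivity, the orbit never lands on the fixed point. It therefore visits $\mathcal K$ outside a fixed small ball about $z^*$.

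From such points, orbits of $F$ reach $\Sigma$ in uniformly bounded time. Indeed, $(U_0,U_1)$ is bounded away from zero, so the linear stage in (ii-b) has bounded length. The descents, if any, start from a bounded height. The doubling stage in (iv-a) starts from $\zeta\ge\gamma$. Since $F$ is globally Lipschitz, the claim follows.

**(Step 2) The phase follows the circle map.** Suppose that the orbit is, at time $n$, within a small distance $\delta$ of $(t,1)\in\Sigma$. Put $\theta=n-t$. Let $\tilde z$ be the $F$-orbit starting from the actual point. For a bounded time, it stays within $O(\delta)$ of the reference $F$-orbit of $(t,1)$. It lies in $\mathcal H$ from time $n+2$.

The orbit $\tilde z$ reaches $X\le0$ in the current turn. For $T<4$, the descent in (v-a) has margin at least $4-T$, so $\tilde z$ also descends, and (ii-b) applies. For $T\ge4$, we use $X_{n+6}\le-1$, which holds also at $T=4$. Thus the next rise of $\tilde z$ starts on $\Sigma$, with some phase $\tilde\theta$.

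By eq. (5), a rise with phase $\vartheta$ satisfies $X_m=2(m-\vartheta)-1$ for $1\le m-\vartheta\le3$. Compare the two orbits at a time when the reference rise has $2\le X_m\le4$. This gives $\tilde\theta=R(\theta)+O(\delta)$.

At this new visit, the actual orbit is within $K_0\varepsilon$ of $\tilde z$, where $K_0$ does not depend on $\delta$. The distance from $\Sigma$ therefore does not accumulate. By induction, the orbit stays within $O(\varepsilon)$ of successive reference turns whose phases satisfy

$$
\theta_{k+1}=R(\theta_k)+O(\varepsilon).\tag{11}
$$

Reference turns pass the level $X=1$ in steps of size bounded below. So the actual orbit also crosses it upward once per turn, and $n_k=\theta_k+O(1)$ after a shift of the index.

Since $R$ is Lipschitz, there is $c>0$ such that $|\theta_{k+N}-R^N(\theta_k)|\le1$ for $N=\lfloor c\ln(1/\varepsilon)\rfloor$. Hence $|\theta_{k+N}-\theta_k-NP|\le2$. This proves (a).

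**(Step 3) Linearization along a cycle.** Let $T>1/2$. A cycle may pass through ties of the maxima in eq. (3), so we cannot simply differentiate $F$. By eq. (10), the Jacobian matrix of $F_\varepsilon$ acts as

$$
\delta X'=(1-\lambda)\delta X+\lambda(\delta Y+r\,\delta X),\qquad \delta Y'=\mu\,\delta Y-\tilde r\,\delta X,
$$

with $\lambda,\mu\in[0,1]$ and $r,\tilde r\in[0,2]$. As $\varepsilon\to0$ and the point tends to $(X,Y)$, every limit of these weights obeys the following rules.

- $\lambda=0$ or $1$ if, respectively, the first or second entry for $X_{n+1}$ in eq. (3) is strictly larger.
- $r=0$ for $X<-D$, and $r=2$ for $X>-D$.
- $\tilde r=0$ for $X<0$, and $\tilde r=2$ for $X>0$.
- $\mu=0$ for $Y-S<1$. In $\mathcal H$, this holds in particular after a positive value of $X$.

We call matrices obeying these rules *admissible*. They include the linear parts of $F$ near the point.

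A cycle of period $p$ is called *flat* if every product of admissible matrices along $3p$ consecutive points vanishes. It is called *steep* if all its turns have $t<T/4$ and $u<\gamma/2$.

Two consequences of the rules will be used. First, if $X_{j+1}<0$, then $\delta Y_{j+2}=0$, and $\delta Y$ stays zero while $X<0$. Second, starting on $\Sigma$ with $(\delta X_n,\delta Y_n)=(d,0)$, we get

$$
(\delta X_{n+4},\delta Y_{n+4})=\begin{cases}(0,0)&(t>T/4),\\(-4d,0)&(t<T/4).\end{cases}\tag{12}
$$

(3-a) *A cycle is flat if some turn has $t>T/4$, and either $X$ never vanishes on the cycle, or $S>0$ and $X_{n-1}<0$.*

In both cases $\delta Y_n=0$, and eq. (12) applies.

(3-b) *A cycle is flat if some turn has $u>\gamma/2$ and $X_{j+1}<0$.*

We have $\delta Y_{j+2}=0$. If $\gamma>2-2T$, then (v) gives $X_{j+2}<-D$, so $\delta X_{j+3}=\delta Y_{j+3}=0$. If $\gamma=2-2T$, then $X_{j+1}=u-T>1-2T\ge-D$ is reached by a strict descent. The next step has $\lambda=1$ and $r=2$, so $\delta X_{j+2}=-2\delta X_j+2\delta X_j=0$.

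(3-c) *For a steep cycle, every admissible product over one period, starting on $\Sigma$, has the form $\begin{pmatrix}\Lambda&*\\0&0\end{pmatrix}$ with $\Lambda\ge8$.*

All its turns have $t<1$ and $X_{j+1}<0$. So $X$ never vanishes, and the second row is zero. Now start with $(1,0)$. By eq. (12) and (v), $\delta X_j=-4$ for $T\le4$, and $-8\le\delta X_j\le-4$ for $T>4$.

If $\gamma>2-2T$, then $X_{j+1}<-D$. If $\gamma=2-2T$, then $X_{j+1}=1-2T>u-T$ and $\delta X_{j+1}=2(\delta X_j-\delta X_{j-1})=0$. In either case $r\,\delta X_{j+1}=0$, and the next step has $\lambda=1$. Hence $\delta X_{j+2}=-2\delta X_j\ge8$. Since $X_{j+2}>-D$, this quantity doubles at each further step before the return to $\Sigma$.

**(Step 4) For almost all parameters, $P$ is rational and every cycle is flat or steep.**

(4-a) Let $T>-A$, so that $S>0$ and $D=0$, and let $\Omega$ be inside a step. For $T\le4$, the cycle constructed in Theorem 2 has $0<\xi<1/8$ and is steep. The other cycle has a turn of one of three kinds.

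- If $1/2<u<T$, then (3-b) applies.
- If $u<1/2-T/8$, the next turn has $t=1-2u>T/4$ and is preceded by a negative value. Then (3-a) applies.
- If $u=T<4$, then $X_{j+2}<0$ and the next turn has $t=1$. Again (3-a) applies.

For $T>4$, the cycle through $t=1$ satisfies (3-b), and the other is steep.

(4-b) Let $D>0$. We restore $C$, so that $\gamma=\max(C-D,\,2C-2T)<C$. We may assume that $C,T,D$ are linearly independent over $\mathbb Q$.

A turn with $t\ge T/4$ has the same $u$ as the formal value $t_0=0$. A turn with $u\ge\gamma/2$ is followed by $t_0=2^\kappa\gamma-C$, with $\kappa\ge1$. Follow the sequences from these two starting values as long as $t_k<T/4$ and $u_k<\gamma/2$. They satisfy

$$
t_{k+1}=2^\kappa(2\gamma-2u_k)-C,\qquad u_k=5C-4t_k-iT\ \text{ or }\ u_k=C-8t_k,
$$

where $i$ is an integer and the last form requires $T>4C$. All terms are integer combinations of $C,T,D$.

Let $\alpha_k$ and $g\in\{1,2\}$ be the coefficients of $C$ in $t_k$ and $\gamma$. Then

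$$
\alpha_{k+1}=2^\kappa(8\alpha_k+2g-10)-1\quad\text{or}\quad\alpha_{k+1}=2^{\kappa+4}\alpha_k-1 .
$$

Initially $\alpha_0=0$, or $\alpha_0\ge3$, or $\alpha_0=g=1$ with $t_0=C-2D$. In each case $\alpha_1\le-1$ or $\alpha_1\ge15$. Induction gives $|\alpha_k|\ge5^{k-1}$ and $\alpha_k\ne1$ for $k\ge1$.

Fix $T$ and $D$. Divide the $C$-axis into countably many bounded intervals on which $g$, the sign of $T-4C$, $\lfloor5C/T\rfloor$ and $\lfloor\log_2(\gamma/C)\rfloor$ are constant. On each interval, $\kappa$ has at most two values per turn. Also $u_k$ has at most two forms, because $5C/T-2<i<5C/T$ when $T<4C$.

There are thus at most $4^k$ formulas for $t_k$. For each, the condition $0<t_k\le C$ confines $C$ to an interval of length $O(5^{-k})$. The values of $C$ for which a sequence continues forever therefore form a null set.

By Fubini's theorem, for almost all parameters both sequences end on a plateau. Some orbit then visits the same plateau twice, so $P$ is rational.

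A cycle that is not steep consists of pieces of these sequences. Comparing coefficients excludes all its borderline cases:

- $t=T/4$ is impossible, because the coefficients are integers.
- $t=C$ is impossible, because $\alpha=1$ occurs only for $t=C-2D$.
- $X_{j+1}=0$ is impossible, because $5-4\alpha$ and $1-8\alpha$ are nonzero.
- $u=\gamma/2$ would require $g=2$ and $\alpha=1$, which does not occur.

Thus $X$ never vanishes on the cycle, and (3-a) or (3-b) shows that it is flat.

**(Step 5) Proof of (b).** Take parameters as in Step 4. The map $G=R^q-p$ is constant near the phases of flat cycles and has slopes at least 8 near those of steep cycles. The two kinds of phases alternate.

Apply eq. (11) to $\theta_{kq}-kp$. An orbit of $F_\varepsilon$ either stays in a prescribed small neighborhood of a steep cycle, or eventually stays within $O(\varepsilon)$ of a flat cycle. It remains to study these neighborhoods.

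On a small ball about a point of a flat cycle, $F_\varepsilon^{3p}$ is a contraction that moves the center by $O(\varepsilon)$. It has a unique fixed point there, within $O(\varepsilon)$ of the center. This point is also fixed by $F_\varepsilon^p$, by uniqueness, and it attracts the ball.

For a steep cycle, take a small square $Q$ about one of its points on $\Sigma$. By (3-c), after rescaling $Y$ by a constant, $F_\varepsilon^p=(f_1,f_2)$ satisfies on $Q$

$$
7\le\partial_Xf_1\le K,\qquad|\partial_Yf_1|\le1,\qquad|\partial_Xf_2|+|\partial_Yf_2|\le\tfrac12,
$$

with a constant $K$. The auxiliary map $(X,Y)\mapsto(X-(f_1-X)/K,\;f_2)$ is a contraction in the maximum norm. It gives a unique fixed point of $F_\varepsilon^p$ in $Q$, within $O(\varepsilon)$ of the center. By (3-c), this point is a saddle with a positive unstable eigenvalue.

Let $(\Delta X,\Delta Y)\neq0$ be the displacement from the saddle. If $|\Delta X|\ge|\Delta Y|$, this inequality persists under $F_\varepsilon^p$ while the orbit is in $Q$. Moreover, $\Delta X$ keeps its sign and grows at least sixfold. Otherwise $|\Delta Y|$ is at least halved. Every orbit that stays in $Q$ therefore converges to the saddle. Its stable set has measure zero, because $F_\varepsilon$ is a local diffeomorphism.

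On each unstable branch, $|\Delta X|$ grows to a fixed size. At that moment the point is within $O(\varepsilon)$ of $\Sigma$, since $F^p$ maps $Q$ into the line through $\Sigma$. By eq. (11), it then converges to the sink whose phase is adjacent on that side. The convergence is uniform on a compact fundamental domain of the branch, so the closure of the branch is an arc.

By injectivity, distinct branches are disjoint. They join the periodic points in the cyclic order of their phases, and so form a Jordan curve. This proves (b).

**(Step 6) Proof of (c).** Let $T<C/2$. By (iv-b) and eq. (6),

$$R(n-t)=n+15-\min(8t,1).$$

Put $\phi_k=15k-\theta_k$. If $\phi_k=m+t$ with $m\in\mathbb Z$ and $0\le t\le1$, then eq. (11) gives, for a constant $K$,

$$
|\phi_{k+1}-m-\min(8t,1)|\le K\varepsilon .
$$

Let $I_m=[m-K\varepsilon,\,m+K\varepsilon]$. The sequence enters one of these intervals, and it cannot leave $I_m$ to the left. After leaving to the right, it reaches $I_{m+1}$ in $\log_8(1/\varepsilon)+O(1)$ turns. We show that it stays in $I_m$ for only $O(1)$ turns.

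During such a stay, the orbit is within $O(\varepsilon)$ of the max-plus cycle. On this cycle, $(X-C)/T$ takes the values

$$
0,\,-1,\,-2,\,-2,\,0,\,4,\,8,\,8,\,7,\,6,\,5,\,4,\,3,\,2,\,1 .
$$

Here $X\ge C-2T>0$ and $Y<C$ in the variables of eq. (3). Therefore eq. (1) gives $y_{n+1}\sim b/x_n^2$, where $\sim$ means that the ratio tends to one, uniformly as $\varepsilon\to0$. For $v_n=x_n/b$, we obtain

$$
v_{n+1}\sim\frac{v_n}\tau+\frac{v_n^2}{v_{n-1}^2}.
$$

Start the index at the first entry of the list, and put $v_0=c$. During the stay, $c$ lies in a fixed compact subset of $(0,\infty)$, and $v_{-1}$ is of order $\tau$. Successively,

$$
v_1\sim\frac c\tau,\qquad v_2\sim\frac{1+c}{\tau^2},\qquad v_3\sim\frac{(1+c)^2}{c^2\tau^2},\qquad v_4\sim\frac{(1+c)^2}{c^4},
$$

$$
v_5\sim\frac{\tau^4}{c^4},\qquad v_6\sim\frac{\tau^8}{(1+c)^4},\qquad v_7\sim\frac{\tau^8c^8}{(1+c)^8}.
$$

Each of the next eight steps divides by $\tau$, so

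$$
v_{15}\sim\Bigl(\frac c{1+c}\Bigr)^8\le\frac c8 .
$$

Thus $c$ is at least halved at every turn, and the stay has bounded length.

The orbit consequently splits into blocks of $N=\log_8(1/\varepsilon)+O(1)$ turns, each of which advances the phase by $15N-1+O(\varepsilon)$. These errors do not accumulate, because every block ends in one of the intervals $I_m$. The stated formula follows. An orbit of period 15 would have mean period $15/q$ for an integer $q$, which the formula excludes. ∎

We note three consequences of Theorem 3, all for small $\varepsilon$.

1. Let $B>A/2$ and $T>\max\bigl(-A,\tfrac{12}5(B-A/2)\bigr)$. Then eq. (1) has exactly two cycles, both of period seven, and the stable one attracts almost every positive orbit. In particular, this holds for $\tau=\infty$ and all sufficiently large $b/\sqrt a$. This proves, near the ultradiscrete limit, the correspondence observed numerically in [6,10].
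2. In the example after Theorem 1, the two displayed cycles are flat by (3-a) and (3-b). The other two avoid the plateaus and are steep. Hence eq. (1) with $a=b^{-5}$ and $\tau=b^3$ has two coexisting stable cycles of period ten for all large $b$.
3. On the open parameter set $0<T<C/2$, the only max-plus cycle has no periodic counterpart of the same period in eq. (1). The mean period falls short of 15 by $(1+o(1))\ln8/\ln\ln\tau$.

In summary, we have classified the orbits of the max-plus Sel'kov equations for every time step and found an exact staircase for their mean period. The value $T=C/2$ separates two relations between the max-plus and discretized models. Above it, the cycles persist for almost all parameters and govern all positive orbits. Below it, the max-plus cycle is created by the limit itself.

Theorem 3 is asymptotic and gives no explicit bound on $\varepsilon$, so it does not certify particular values such as $a=0.01$, $b=0.98$. On the exceptional null set in part (b), only the estimate in part (a) has been proved.
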